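# The regularity of binomial edge ideals: a path formula, a zero forcing bound, and subadditivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda and Murai proved that $\ell(G)\le \operatorname{reg} S/J_G\le n-1$ for a graph $G$ on $n$ vertices, where $\ell(G)$ is the length of a longest induced path. We sharpen the lower bound to an equality: $\operatorname{reg} J_G$ is the largest regularity of a monomial ideal generated by the paths between two sets of vertices. We improve the upper bound to $n-Z(G)$, where $Z$ is the zero forcing number. This implies the known bounds by cliques, by clique-disjoint edges and by height. We also prove LaClair's subadditivity conjecture and the v-number conjecture of Ambhore, Saha and Sengupta, and we show that $\operatorname{reg} J_G$ can depend on the field.

## 1. Introduction

Let $K$ be a field and $G$ a simple graph on a set $V$ of $n$ vertices. Put $S=K[x_v,y_v:v\in V]$ and
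$$J_G=(x_uy_v-x_vy_u: uv\in E(G)),\qquad r(G)=\operatorname{reg}S/J_G .$$
Thus $\operatorname{reg}J_G=r(G)+1$ if $G$ has an edge. Matsuda and Murai [MM] proved that $\ell(G)\le r(G)\le n-1$.

### Previous results

The best general bounds known to us are the following; see also the survey [JK].

* $r(G)\le n-2$ unless $G$ is a path (Kiani and Saeedi Madani [KS]).
* $r(G)\le n-\omega(G)+1$, where $\omega$ is the clique number (Ene, Rinaldo and Terai [ERT]).
* $r(G)\le\eta(G)$, the largest number of edges no two of which lie in a common clique (Rouzbahani Malayeri, Saeedi Madani and Kiani [RSK]). In particular, $r(G)$ is at most the number of maximal cliques.
* $r(G)\le\operatorname{ht}J_G$, and $r(G)\le a+2b$ if the edges of $G$ are covered by $a$ cliques and $b$ stars (LaClair [L2]). The bounds $\eta(G)$ and $\operatorname{ht}J_G$ are incomparable.
* $r(G)\ge\nu(G)\ge \ell(G)$, where $\nu(G)$ is the largest total length of certain systems of disjoint induced paths (LaClair [L1]).

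Àlvarez Montaner [AM] expressed $r(G)$ through the cohomology of intervals in a poset of prime ideals.

### New results

Let $R=K[t_v:v\in V]$. For disjoint $X,Y\subseteq V$, let $I_{X,Y}(G)\subseteq R$ be generated by the monomials $\prod_{v\in P}t_v$, where $P$ is a path of $G$ from a vertex of $X$ to a vertex of $Y$.

**Theorem A.** *For every graph $G$,*
$$r(G)=\max_{X,Y}\ \operatorname{reg}R/I_{X,Y}(G).$$
*Moreover, $r(G)\ge \operatorname{reg}R/I(G)$, where $I(G)=(t_ut_v:uv\in E(G))$ is the monomial edge ideal.*

If $X$ and $Y$ are the two ends of a longest induced path, then $I_{X,Y}(G)$ has a minimal generator of degree $\ell(G)+1$. So Theorem A is an exact form of the Matsuda–Murai lower bound.

Our combinatorial bounds use two invariants. The first comes from [AIM]. Colour some vertices blue and the others white. Whenever a blue vertex has exactly one white neighbour, that neighbour may be turned blue. The *zero forcing number* $Z(G)$ is the least size of an initial blue set from which all vertices can be turned blue.

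For the second, call $B\subseteq V$ *$X$-rooted* if every component of the induced subgraph $G[B]$ meets $X$. A *private neighbour* of $v\in B$ is a vertex outside $B$ whose only neighbour in $B$ is $v$. Call $B$ *tight* if there is $X\subseteq B$ such that

* $B$ is $X$-rooted, and
* every $v\in B$ for which $B\setminus v$ is $X$-rooted has a private neighbour.

Let $\lambda(G)$ be the largest size of a tight set. If $v_0,\dots,v_\ell$ is an induced path with $\ell\ge1$, then $\{v_0,\dots,v_{\ell-1}\}$ is tight, with $X=\{v_0\}$. Hence $\lambda(G)\ge\ell(G)$.

**Theorem B.** *For every graph $G$,*
$$\lambda(G)\le r(G)\le n-Z(G).$$

The upper bound implies every upper bound listed above (Proposition 3.2). It also shows that $r(G)$ is at most the largest number of edges in a union of vertex-disjoint paths of $G$, which answers a question in [L2, §4]. The lower bound proves the conjecture of Ambhore, Saha and Sengupta [ASS, Conjecture 5.3] on the v-number (Corollary 4.3).

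For the hypercube on $n=2^d\geq 4$ vertices, both bounds in Theorem B equal $n/2$. The best upper bound in the list above is $n-2$.

**Theorem C.** *If $G$ and $H$ are graphs on $V$, then $r(G\cup H)\le r(G)+r(H)$.*

This was conjectured by LaClair [L2, Conjecture 1.2], as an analogue of the Kalai–Meshulam theorem for squarefree monomial ideals [KM].

Finally, Example 6.2 gives a graph with $r(G)=5$ in characteristic $2$ and $r(G)=4$ otherwise. It follows that the formula in Theorem A can exceed $\nu$, or any other field-independent lower bound, by an arbitrarily large amount.

### Standard facts

We write $N[v]$ for the closed neighbourhood of $v$ in $G$. The graph $G_v$ is obtained from $G$ by making $N[v]$ a clique. We grade $S$ and $R$ by $\mathbb N^V$, with $x_v,y_v,t_v$ of degree $\mathbf e_v$. For a finitely generated multigraded module $M$,
$$\operatorname{reg}M=\max\Big\{i+\sum_v a_v: H^i_{\mathfrak m}(M)_{\mathbf a}\ne0\Big\}.$$

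**(F1)** The invariant $r$ is additive over components. It does not increase on passing to an induced subgraph [MM, Corollary 2.2].

**(F2)** For every vertex $v$, we have $r(G)\le\max\{r(G-v),\,r(G_v)+1\}$.

This is trivial if $G_v=G$. Otherwise Ohtani's lemma [O, Lemma 4.8] gives $J_G=J_{G_v}\cap(J_{G-v}+(x_v,y_v))$. The associated exact sequence gives $r(G)\le\max\{r(G_v),r(G-v),r(G_v-v)+1\}$, and (F1) applies.

**(F3)** (Hochster's formulas; see [BH, Chapter 5].) Let $I_\Delta\subseteq R$ be a Stanley–Reisner ideal and let $F\subseteq V$. The component of $H^i_{\mathfrak m}(R/I_\Delta)$ of degree $-\sum_{v\in F}\mathbf e_v$ is $\widetilde H^{i-|F|-1}(\operatorname{lk}_\Delta F;K)$ if $F\in\Delta$, and is zero otherwise. If an induced subcomplex of $\Delta$ has $\widetilde H^{k-1}\neq0$, then $\operatorname{reg}R/I_\Delta\ge k$.

## 2. A cubical resolution

We construct a complex whose shape depends only on $G$. With different coefficients it resolves $S/J_G$, $S/(J_G+J_H)$ and $R/I_{X,Y}(G)$.

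### Partial partitions

Let $\Pi$ be the set of pairs $q=(W,\pi)$, where $W\subseteq V$ and $\pi$ is a partition of $W$. For $U\subseteq W$, let $q|_U=(U,\pi|_U)$ be the restriction. We order $\Pi$ by declaring $(U,\sigma)\le(W,\pi)$ if $U\subseteq W$ and every block of $\pi|_U$ lies in a block of $\sigma$.

Let $e(q)$ be the number of blocks of $\pi$ with at least two elements, and put
$$P_q=(x_v,y_v:v\notin W)+(x_uy_v-x_vy_u: u,v\text{ lie in the same block of }\pi).$$
The ring $S/P_q$ is a tensor product, over the blocks, of coordinate rings of $2\times k$ matrices of rank at most one. Hence it is Cohen–Macaulay, with
$$\dim S/P_q=d(q):=|W|+|\pi|,\qquad \operatorname{reg}S/P_q=e(q).$$
If $p<q$, then $P_p\supseteq P_q$ and $d(p)<d(q)$.

For $T\subseteq V$, let $[T]\in\Pi$ be the partition of $T$ into the components of $G[T]$. By [HHHKR, Theorem 3.2],
$$J_G=\bigcap_{T\subseteq V}P_{[T]}.\tag{1}$$

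### Convex families

Fix a total order on $V$, and put $\varepsilon(v,B)=(-1)^{|\{b\in B:b<v\}|}$. A family $\mathcal F$ of subsets of $V$ is *convex* if $B\subseteq B'\subseteq B''$ and $B,B''\in\mathcal F$ imply $B'\in\mathcal F$. For such a family, let $\mathsf C(\mathcal F)$ be the cochain complex over $K$ with basis $\mathcal F$, in which $B$ has degree $|B|$ and
$$\partial B=\sum_{v\notin B,\ B\cup v\in\mathcal F}\varepsilon(v,B)\,(B\cup v).$$
Write $\mathcal H^j(\mathcal F)$ for its cohomology.

For a simplicial complex $\Delta$ we have $\mathcal H^j(\Delta)=\widetilde H^{j-1}(\Delta;K)$. If $\mathcal F$ is closed under both adding and deleting some fixed vertex, then $\mathsf C(\mathcal F)$ is the cone of an isomorphism, so it is acyclic. This applies to every Boolean interval with more than one element.

For disjoint $W,B\subseteq V$, put $q(W,B)=[W\cup B]|_W$. For $q=(W,\pi)$, the family
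$$\mathcal F_G(q)=\{B\subseteq V\setminus W: q(W,B)=q\}$$
is convex, because enlarging $B$ coarsens $q(W,B)$. Set
$$\Sigma(G)=\{(j,q):\mathcal H^j(\mathcal F_G(q))\ne0\}.$$

### The complex

Let $A$ be $S$ or $R$. A family $(L_q)_{q\in\Pi}$ of $\mathbb N^V$-graded ideals of $A$ is *admissible* if it has the following two properties.

1. If $p\le q$, then $L_p\supseteq L_q$.
2. Let $q=(W,\pi)$, and let $\mathbf a\in\mathbb N^V$ have support $U$. If $U\not\subseteq W$, then $(L_q)_{\mathbf a}=A_{\mathbf a}$. If $U\subseteq W$, then $(L_q)_{\mathbf a}=(L_{q|_U})_{\mathbf a}$.

Put $L_G=\bigcap_T L_{[T]}$. Since $[T]|_U\le[U]$ whenever $T\supseteq U$, we have
$$(L_G)_{\mathbf a}=(L_{[U]})_{\mathbf a}\qquad\text{for }U=\operatorname{supp}\mathbf a.\tag{2}$$
The family $(P_q)$ is admissible, and for it $L_G=J_G$ by (1).

Given an admissible family, define
$$D^j=\bigoplus_{W\cap B=\emptyset,\ |B|=j}A/L_{q(W,B)} .$$
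We call $q(W,B)$ the *label* of the summand $(W,B)$. For $v\notin B$ we have $q(W\setminus v,B\cup v)\le q(W,B)$. So there is a natural surjection from the summand $(W,B)$ to the summand $(W\setminus v,B\cup v)$. Multiply it by $\varepsilon(v,B)$ if $v\notin W$, and by $-\varepsilon(v,B)$ if $v\in W$.

The sum of these maps makes $D$ a complex, because the two orders of adding two vertices to $B$ give opposite signs. The diagonal map $A/L_G\to D^0$ is an augmentation, because $(W,\{v\})$ receives maps from $(W,\emptyset)$ and $(W\cup v,\emptyset)$ with opposite signs.

**Lemma 2.1.** *The sequence $0\to A/L_G\to D^0\to\dots\to D^n\to0$ is exact.*

*Proof.* Fix a degree $\mathbf a$ with support $U$. The summand $(W,B)$ vanishes in this degree unless $U\subseteq W$. In that case it equals
$$M_T:=(A/L_{[T]|_U})_{\mathbf a},\qquad\text{where } T=W\cup B.$$
The differential preserves or enlarges $T$, so we may filter $D_{\mathbf a}$ by $|T|$. In the associated graded complex, the part belonging to $T\supseteq U$ is $M_T\otimes\mathsf C(2^{T\setminus U})$, with the differential negated. This is acyclic unless $T=U$.

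Hence the projection of $D_{\mathbf a}$ onto $M_U$, placed in cohomological degree $0$, is a quasi-isomorphism. By (2), its composite with the augmentation is an isomorphism. ∎

For a bounded complex $E$ of $A$-modules, let $\mathbb H^i(E)$ be the cohomology of the tensor product of $E$ with the Čech complex on the variables of $A$. Lemma 2.1 gives $\mathbb H^i(D)=H^i_{\mathfrak m}(A/L_G)$.

The summands whose labels lie in a given down-set of $\Pi$ form a subcomplex of $D$. So a linear extension of $\Pi$ gives a filtration of $D$. A map between two summands with the same label keeps $W$ fixed. The quotients of the filtration are therefore
$$D(q)=\mathsf C(\mathcal F_G(q))\otimes_K A/L_q\qquad(q\in\Pi).$$
By the Künneth formula,
$$\mathbb H^i(D(q))=\bigoplus_j\mathcal H^j(\mathcal F_G(q))\otimes_K H^{i-j}_{\mathfrak m}(A/L_q).\tag{3}$$
The long exact sequences of the filtration now give the following bound.

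**Proposition 2.2.** *For every admissible family,*
$$\operatorname{reg}A/L_G\le\max\{j+\operatorname{reg}A/L_q:(j,q)\in\Sigma(G)\}.$$

For the family $(P_q)$, equality holds. This is a cubical version of Àlvarez Montaner's formula [AM]. The idea that there is no cancellation comes from [AM] and [ABZ].

**Proposition 2.3.** $r(G)=\max\{j+e(q):(j,q)\in\Sigma(G)\}$.

*Proof.* Take $L_q=P_q$. Let $D_{\le d}$ be the subcomplex of summands whose labels satisfy $d(q)\le d$. Distinct labels of equal dimension are incomparable, so
$$D_{\le d}/D_{\le d-1}=\bigoplus_{d(q)=d}D(q).$$
Consider the connecting map
$$\mathbb H^i(D_{\le d}/D_{\le d-1})\longrightarrow\mathbb H^{i+1}(D_{\le d-1}).$$
The target is annihilated by $\bigcap_{d(p)<d}P_p$, so its graded Matlis dual has dimension less than $d$. By (3), the dual of the source is a direct sum of canonical modules of $d$-dimensional Cohen–Macaulay rings. Such a module has no nonzero submodule of dimension less than $d$. Hence the connecting map is zero.

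It follows that $H^i_{\mathfrak m}(S/J_G)\cong\bigoplus_q\mathbb H^i(D(q))$ as graded vector spaces. Now use (3) and $\operatorname{reg}S/P_q=e(q)$. ∎

**Corollary 2.4.** *If $V\neq\emptyset$, then $r(G)\le r(G_w)$ for some vertex $w$.*

*Proof.* Choose $(j,q)\in\Sigma(G)$ with $j+e(q)=r(G)$, and write $q=(W,\pi)$. Then $W\ne\emptyset$, since otherwise $\mathcal F_G(q)=2^V$ would be acyclic. Take $w\in W$. For every $T\ni w$, the graphs $G[T]$ and $G_w[T]$ have the same components. Thus $\mathcal F_{G_w}(q)=\mathcal F_G(q)$, and so $(j,q)\in\Sigma(G_w)$. ∎

## 3. The zero forcing bound

A *forcing sequence* of length $k$ is a sequence $(a_1,b_1),\dots,(a_k,b_k)$ such that
$$a_ib_i\in E(G)\ \text{ for all } i,\qquad b_j\notin N[a_i]\ \text{ for all } i<j .$$
The $a_i$ are then distinct, the $b_i$ are distinct, and $b_i=a_j$ implies $i<j$. Let $z(G)$ be the largest length of a forcing sequence.

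We have $z(G)=n-Z(G)$; compare [Br]. Indeed, the chronological list of colour changes in a zero forcing process is a forcing sequence. Conversely, given a forcing sequence, colour $V\setminus\{b_1,\dots,b_k\}$ blue. Then $a_i$ turns $b_i$ blue at step $i$.

For $Q\subseteq V$, let $z(G,Q)$ be the largest length of a forcing sequence with every $b_i\notin Q$.

**Lemma 3.1.** *If $Q\subseteq N[v]$ and $v$ has a neighbour $b\notin Q$, then $z(G_v,N[v])+1\le z(G,Q)$.*

*Proof.* Take a forcing sequence of $G_v$ with every $b_i\notin N[v]$. Its edges are edges of $G$, so it is a forcing sequence of $G$. Placing $(v,b)$ in front gives a forcing sequence of $G$ whose second entries all avoid $Q$. ∎

**Proof of the upper bound in Theorem B.** As in [RSK], we use (F2) inductively, but we apply it inside a growing clique. We prove two statements together, by induction on $n$:

* (a) $r(G)\le z(G)$;
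* (b) $r(G)\le z(G,Q)+1$ for every clique $Q$ of $G$, possibly empty.

Both are trivial for $n=0$. Let $n\ge1$, and assume both for all graphs with fewer vertices.

We first prove (b) for nonempty $Q$. We use descending induction on $|Q|$, for all graphs on $n$ vertices at once.

Suppose that no edge leaves $Q$; this includes the case $Q=V$. Then $Q$ is a complete component. By (F1), and (a) for $G-Q$,
$$r(G)\le1+r(G-Q)\le 1+z(G-Q)\le1+z(G,Q).$$

Otherwise, choose $v\in Q$ with a neighbour outside $Q$. Then $N[v]$ is a clique of $G_v$ that properly contains $Q$. The descending induction and Lemma 3.1 give
$$r(G_v)\le z(G_v,N[v])+1\le z(G,Q).$$
The induction on $n$ gives
$$r(G-v)\le z(G-v,Q\setminus v)+1\le z(G,Q)+1 .$$
Now (F2) proves (b) for $Q$.

Next we prove (a). If $G$ has an isolated vertex, delete it and use induction. Otherwise take $w$ as in Corollary 2.4. Apply (b) to the nonempty clique $N[w]$ of $G_w$, and then Lemma 3.1 with $Q=\emptyset$:
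$$r(G)\le r(G_w)\le z(G_w,N[w])+1\le z(G,\emptyset)=z(G).$$
Finally, (b) for $Q=\emptyset$ follows from (a). ∎

We now compare $z(G)$ with the earlier bounds. These comparisons are elementary, and most are familiar in the theory of zero forcing [AIM, Ba].

**Proposition 3.2.** *The number $z(G)$, and hence $r(G)$, is at most each of the following:*

1. *$\eta(G)$;*
2. *the largest number of edges in a union of vertex-disjoint paths of $G$, which in turn is at most $\operatorname{ht}J_G$;*
3. *$a+2b$, if $E(G)$ is covered by $a$ cliques and $b$ complete multipartite subgraphs;*
4. *$n-\operatorname{pw}(G)$, where $\operatorname{pw}$ is the pathwidth;*
5. *the rank of any $V\times V$ matrix, over any field, whose nonzero off-diagonal entries occur exactly at the edges of $G$.*

*Moreover, $z(G)\le n-2$ if $n\geq 2$ and $G$ is not a path.*

*Proof.* Fix a forcing sequence of length $k=z(G)$. We may assume $k\ge1$.

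(1) For $i<j$, the vertices $a_i$ and $b_j$ are distinct and nonadjacent. So no clique contains two of the edges $a_ib_i$.

(2) The arcs $a_i\to b_i$ have distinct tails and distinct heads, and the indices increase along consecutive arcs. So they form a union $F$ of vertex-disjoint paths. The ideal $J_F\subseteq J_G$ is a complete intersection of height $k$. If $k=n-1$, then $F$ is a Hamiltonian path, and the forcing condition excludes chords. This proves the last assertion too.

(3) A clique contains at most one edge of the sequence. Suppose that a complete multipartite subgraph contains three, with indices $h<i<j$. Then $b_i$ and $b_j$ lie in the part of $a_h$, and $a_i$ lies in the part of $b_j$. So $a_i$ and $b_i$ lie in the same part, a contradiction.

(4) For $1\le i\le k$, put $V_i=V\setminus\{a_1,\dots,a_{i-1},b_{i+1},\dots,b_k\}$. This set has $n-k+1$ elements. For each vertex, the indices of the sets containing it form a nonempty interval. Two such intervals are disjoint only for vertices $a_i,b_j$ with $i<j$, and these are nonadjacent. So the $V_i$ form a path decomposition of width $n-k$.

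(5) The submatrix with rows $a_1,\dots,a_k$ and columns $b_1,\dots,b_k$ is triangular with nonzero diagonal. ∎

The pathwidth is at least the minimum degree $\delta(G)$, and at least $\chi(G)-1$, where $\chi$ is the chromatic number. So (4) gives $r(G)\le n-\delta(G)$ and $r(G)\le n-\chi(G)+1\le n-\omega(G)+1$.

## 4. Path ideals and lower bounds

Let $\Gamma$ be a second graph on $V$. Let $I_\Gamma(G)\subseteq R$ be generated by the monomials $\prod_{v\in P}t_v$, where $P$ is a path of $G$ whose ends are adjacent in $\Gamma$. For $q=(W,\pi)$, put
$$L_q=(t_v:v\notin W)+(t_ut_v: uv\in E(\Gamma),\ u,v\text{ lie in the same block of }\pi).\tag{4}$$
This family is admissible. By (2), a monomial with support $U$ lies in $L_G$ exactly when some component of $G[U]$ contains both ends of an edge of $\Gamma$. Hence $L_G=I_\Gamma(G)$.

**Proposition 4.1.** *If the complement of $\Gamma$ is chordal, then $\operatorname{reg}R/I_\Gamma(G)\le r(G)$.*

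*Proof.* The ring $R/L_q$ is the tensor product, over the blocks $\beta$ of $\pi$, of the rings $K[t_v:v\in\beta]/I(\Gamma[\beta])$. Each $\Gamma[\beta]$ has chordal complement. By Fröberg's theorem [F], each factor therefore has regularity at most $1$. The factor of a singleton block has regularity $0$. Thus
$$\operatorname{reg}R/L_q\le e(q).\tag{5}$$
Now apply Propositions 2.2 and 2.3. ∎

**Proof of Theorem A.** If $\Gamma$ is complete, then $I_\Gamma(G)=I(G)$. If the edges of $\Gamma$ are all pairs with one end in $X$ and the other in $Y$, then $I_\Gamma(G)=I_{X,Y}(G)$. In both cases the complement of $\Gamma$ is chordal. By Proposition 4.1, it remains to find $X,Y$ with $\operatorname{reg}R/I_{X,Y}(G)\ge r(G)$.

Choose $(j,q)\in\Sigma(G)$ with $j+e(q)=r(G)$, and write $q=(W,\pi)$. Let $F$ be the union of the singleton blocks of $\pi$. Let $X$ consist of one vertex from each of the other blocks, and put $Y=W\setminus(F\cup X)$.

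Let $(L_p)_{p\in\Pi}$ be the family (4) for this pair $X,Y$, and let $D$ be its complex. Let $\Delta_p$ be the simplicial complex with Stanley–Reisner ideal $L_p$. Put
$$\mathbf f=-\sum_{v\in F}\mathbf e_v,\qquad i=r(G)+|F|.$$
We make three observations.

*(i) $\mathbb H^i(D(q))_{\mathbf f}\neq0$.* The link of $F$ in $\Delta_q$ is a join of $e(q)$ complexes. Each of them is the disjoint union of a point and a nonempty simplex. So the link has nonzero reduced cohomology in degree $e(q)-1$. By (F3), $H_{\mathfrak m}^{e(q)+|F|}(R/L_q)_{\mathbf f}\ne0$. Now apply (3).

*(ii) If $p>q$, then $\mathbb H^h(D(p))_{\mathbf f}=0$ for all $h$.* Write $p=(U,\sigma)$, so that $U\supseteq W$. If $U\ne W$, choose $u\in U\setminus W$. If $U=W$, then $\sigma$ properly refines $\pi$. Each nonsingleton block of $\pi$ has only one vertex in $X$, so some block of $\sigma$ lies in $Y$. Choose $u$ in that block.

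In both cases $u\notin F$, and $t_u$ occurs in none of the generators (4) of $L_p$. So $\Delta_p$ is a cone with apex $u$, and so is the link of $F$ if $F$ is a face. Now apply (F3) and (3).

*(iii) $\mathbb H^{i+1}(D(p))_{\mathbf f}=0$ for all $p$.* Otherwise, (3) gives $(j',p)\in\Sigma(G)$ with $H_{\mathfrak m}^{i+1-j'}(R/L_p)_{\mathbf f}\ne0$. Then (5) gives $r(G)+1-j'\le e(p)$, contradicting Proposition 2.3.

The labels $p\not\ge q$ form a down-set. Let $D'\subseteq D$ be the corresponding subcomplex. By (i) and (ii), $\mathbb H^i(D/D')_{\mathbf f}\ne0$. By (iii), $\mathbb H^{i+1}(D')_{\mathbf f}=0$. The exact sequence
$$\mathbb H^i(D)_{\mathbf f}\to\mathbb H^i(D/D')_{\mathbf f}\to\mathbb H^{i+1}(D')_{\mathbf f}$$
shows that $H^i_{\mathfrak m}(R/I_{X,Y}(G))_{\mathbf f}\neq0$. Hence $\operatorname{reg}R/I_{X,Y}(G)\ge i-|F|=r(G)$. ∎

The next proposition completes the proof of Theorem B.

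**Proposition 4.2.** *If $B$ is tight, then $r(G)\ge|B|$.*

*Proof.* Assume $B\ne\emptyset$, and let $X\subseteq B$ be as in the definition. Call $v\in B$ *removable* if $B\setminus v$ is $X$-rooted. Choose a private neighbour $v^*$ for each removable $v$, and let $Y$ be the set of these vertices. Let $\Delta$ be the restriction to $B\cup Y$ of the Stanley–Reisner complex of $I_{X,Y}(G)$.

For $C\subseteq B$, let $C^\circ$ be the union of the components of $G[C]$ that meet $X$. Put
$$Y_C=\{v^*: v\text{ is removable and }v\notin C^\circ\}.$$
A path from $X$ to $Y$ can be stopped at its first vertex in $Y$. It follows that, for $C'\subseteq Y$, the set $C\cup C'$ is a face of $\Delta$ exactly when $C'\subseteq Y_C$.

Clearly $Y_B=\emptyset$. We claim that $Y_C\ne\emptyset$ for $C\ne B$. Any proper $X$-rooted subset of $B$ can be enlarged by one vertex to an $X$-rooted subset of $B$. To see this, take a path in $G[B]$ from $X$ to a missing vertex, and add the first missing vertex on it. Starting from $C^\circ$ and repeating, we reach an $X$-rooted set $B\setminus v\supseteq C^\circ$. Then $v^*\in Y_C$.

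Filter $\mathsf C(\Delta)$ by $|C|$. The part belonging to $C$ is the complex of the Boolean interval $[C,\,C\cup Y_C]$. It is acyclic for $C\ne B$, and it is $K$ in degree $|B|$ for $C=B$. Thus $\widetilde H^{|B|-1}(\Delta;K)\ne0$. Now (F3) and Theorem A give $r(G)\ge|B|$. ∎

The *v-number* $\mathrm v(I)$ of a graded ideal $I$ is the least degree of a form $f$ such that $I:f$ is an associated prime of $I$. Requiring $I:f$ to be a given prime defines the local v-number at that prime. Write $\mathrm v_\emptyset(J_G)$ for the local v-number at the minimal prime $P_{[V]}$.

**Corollary 4.3.** *If $G$ is connected and $n\ge2$, then every inclusion-minimal connected dominating set has at most $r(G)$ elements. For every graph $G$,*
$$\mathrm v(J_G)\le \mathrm v_\emptyset(J_G)\le r(G).$$

*Proof.* Let $B$ be a minimal connected dominating set. The case $|B|=1$ is clear, so let $|B|\geq 2$. Take $X=\{x\}$ for any $x\in B$. If $B\setminus v$ is $X$-rooted, then it is connected, so by minimality it fails to dominate some vertex. That vertex lies outside $B$, because $G[B]$ is connected. It is therefore a private neighbour of $v$. Hence $B$ is tight.

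By [ASS, JS], $\mathrm v_\emptyset$ is additive over components and is zero for complete graphs. For every other connected graph it equals the least size of a connected dominating set. The second assertion follows. ∎

## 5. Subadditivity

**Proof of Theorem C.** Let $N\subseteq S$ be a proper $\mathbb N^V$-graded ideal. The family $L_q=P_q+N$ is admissible, and (2) shows that $L_G=J_G+N$. Proposition 2.2 gives
$$\operatorname{reg}S/(J_G+N)\le\max\{j+\operatorname{reg}S/(P_q+N):(j,q)\in\Sigma(G)\}.\tag{6}$$

Let $p=(U,\sigma)$ and $q=(W,\pi)$. Modulo the variables of the vertices outside $U\cap W$, the ideal $P_p+P_q$ is the binomial edge ideal of a graph on $U\cap W$. The edges of that graph are covered by at most $e(p)+e(q)$ cliques. By Proposition 3.2, or by [RSK],
$$\operatorname{reg}S/(P_p+P_q)\le e(p)+e(q).$$

Apply (6) to the graph $H$ with $N=P_q$, and use Proposition 2.3. For every $q\in\Pi$ this gives
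$$\operatorname{reg}S/(J_H+P_q)\le r(H)+e(q).$$
Now apply (6) to the graph $G$ with $N=J_H$:
$$r(G\cup H)\le\max\{j+e(q)+r(H):(j,q)\in\Sigma(G)\}=r(G)+r(H).\qquad∎$$

## 6. Examples

**Example 6.1 (hypercubes).** Let $G$ be the $d$-dimensional hypercube, with $d\ge2$ and $n=2^d$. A subcube $B$ of dimension $d-1$ is tight, with $X=B$. So $\lambda(G)\ge n/2$.

Let $M$ be the adjacency matrix of $G$ over $\mathbb F_2$. Two distinct vertices have $0$ or $2$ common neighbours, so $M^2=dI$ and $(M+dI)^2=0$. Hence $M+dI$ has rank at most $n/2$. Theorem B and Proposition 3.2(5) give
$$r(G)=2^{d-1}\quad\text{over every field }K.$$

For comparison, $G$ is triangle-free and Hamiltonian. So $\eta(G)=dn/2$ and $\operatorname{ht}J_G=n-\omega(G)+1=n-1$. Counting edges shows that any cover by $a$ cliques and $b$ stars has $a+2b\ge n$.

The ratio between the earlier upper bounds and ours is unbounded. For $K_{m,m}$ with $m\ge2$, each upper bound listed in the introduction is at least $2m-2$, while $z(K_{m,m})=2$.

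**Example 6.2 (dependence on the field).** Let $\Delta$ be the triangulation of the real projective plane with $6$ vertices and $10$ triangles, and let $Q$ be its vertex set. Form a graph $G$ on $16$ vertices by making $Q$ a clique and adding, for each triangle $\tau$, a vertex $u_\tau$ with neighbourhood $Q\setminus\tau$. We claim that
$$r(G)=\begin{cases}5&\text{if }\operatorname{char}K=2,\\ 4&\text{otherwise.}\end{cases}$$

We use Proposition 2.3. Let $q=(W,\pi)$ have $\mathcal F_G(q)\neq\emptyset$. Every edge meets the clique $Q$, so $e(q)\le1$.

The neighbourhood of $u_\tau$ is a clique. So if $u_\tau\notin W$, then $\mathcal F_G(q)$ is closed under adding and deleting $u_\tau$, and its complex is acyclic. We may therefore assume that $W$ contains every $u_\tau$. Put $C=W\cap Q$. For $B\subseteq Q\setminus C$, the graph $G[W\cup B]$ is disconnected exactly when $B\cup C\in\Delta$, and in that case some $u_\tau$ is isolated.

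If $\pi$ has more than one block, then every $B\in\mathcal F_G(q)$ has at most $3$ elements. Such a $q$ contributes at most $4$ to the maximum.

If $\pi$ has one block, then $e(q)=1$ and
$$\mathcal F_G(q)=\{B\subseteq Q\setminus C:B\cup C\notin\Delta\}.$$
For $C\notin\Delta$, this family has no cohomology in positive degrees. For $C\in\Delta$, it is the complement of $\operatorname{lk}_\Delta C$ in the acyclic family $2^{Q\setminus C}$. Hence
$$\mathcal H^j(\mathcal F_G(q))\cong\widetilde H^{j-2}(\operatorname{lk}_\Delta C;K).$$
Vertex links are circles, so $j=3$ occurs over every field. No $j>4$ occurs. The value $j=4$ occurs exactly when $\widetilde H^2(\Delta;K)\ne0$, that is, in characteristic $2$. This proves the claim.

For $k$ disjoint copies of $G$, the regularity is $5k$ in characteristic $2$, while every field-independent lower bound is at most $4k$. In particular, no field-independent graph invariant equals $r(G)$ for all graphs and all fields.
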